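# The price of each round: minimax rates for locally private linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the minimax squared error of non-interactive $\varepsilon$-locally private $k$-sparse linear regression in dimension $d$ is of order $\min\{1,\,kd^2\log(ed/k)/(n\varepsilon^2)\}$. This settles a conjecture of Zhu, Ding, Aggarwal, Xu and Wang, and improves their lower bound by a factor of order $d$. For ordinary linear regression we also determine the rate for every fixed number $r$ of rounds:
$$\min\Big\{1,\ \frac{d^2}{n\varepsilon^2}+\Big(\frac{d^3}{n\varepsilon^2}\Big)^{r}\Big\}.$$
The optimal protocols iterate the compensated matrix uncertainty selector of Rosenbaum and Tsybakov. The lower bounds hold for arbitrary protocols.

## 1. Problem and results

### 1.1 Model

Each of $n$ users holds an independent copy of $z=(x,y)\in\mathbb R^{d+1}$, where $y=\langle\theta,x\rangle+\zeta$. The vector $\theta$ is $k$-sparse, $2\le k\le d$, and $|\theta|\le1$, where $|\cdot|$ is the Euclidean norm. The matrix $\Sigma=\mathbb E xx^\top$ is unknown. Fix $K\ge2$ and consider two classes.

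- $\mathcal G_k$: $x\sim\mathcal N(0,\Sigma)$ with $K^{-1}I\preceq\Sigma\preceq KI$, and $\zeta$ is an independent centered Gaussian of variance at most 1.
- $\mathcal S_k\supset\mathcal G_k$: $\mathbb E[\zeta\mid x]=0$, $\Sigma\succeq K^{-1}I$, and $\|\langle z,u\rangle\|_{\psi_2}\le3K$ for all unit $u$.

An *$r$-round protocol* starts with public randomness $T_0$. In round $\ell$, all users simultaneously send randomized messages that depend on their own data and on the transcript $T_{\ell-1}$. Writing $U_\ell$ for these messages, we set $T_\ell=(T_{\ell-1},U_\ell)$. The output $\hat\theta$ is a function of $T_r$. Users may speak in every round, and $r=1$ is the non-interactive model.

The protocol is *$\varepsilon$-locally private* if changing one user's data changes the probability of any set of transcripts by a factor of at most $e^\varepsilon$.

Let $\mathcal R_r(\mathcal P)$ be the infimum of $\alpha^2$ such that some such protocol achieves $\mathbb P(|\hat\theta-\theta|\le\alpha)\ge0.9$ for every law in $\mathcal P$. Lower bounds on $\mathcal R_r$ imply lower bounds on expected error. Throughout, $0<\varepsilon\le1$ and
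$$N=n\varepsilon^2,\qquad L=\log(ed/k),\qquad \lambda=kLd^2/N.$$
Positive constants $c,C$ depend at most on $K$.

### 1.2 Previous results

After work of Wang and Xu [WX], Zhu et al. [Z+] obtained the following bounds on squared error for sub-Gaussian data. A 2026 comparison of known results still lists these bounds [ZT+, Table 1].

| | Lower bound | Upper bound |
|---|---|---|
| Non-interactive | $\Omega(kd\log(d/k)/N)$ | $\tilde O(kd^2/N)$ |
| Sequentially interactive | $\Omega(kd/N)$ | $\tilde O(k^2d/N)$ |

Their non-interactive upper bound uses approximate privacy. It requires $N\gtrsim d^4$, $|\theta|_1\le1$, and $|\Sigma w|_\infty\ge c|w|_\infty$ for all $w$. In Remark 3 they conjecture that this upper bound is nearly optimal and leave the question open.

Smith, Thakurta and Upadhyay [STU] asked how much interaction locally private learning needs. Their non-interactive least squares method gives $\tilde O(d^3/N)$ in our normalization (see [Z+, Remark 3]). Their lower bounds on rounds apply to a restricted class of algorithms.

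Separations between interactive and non-interactive protocols are known for other convex losses [DF], for sparse means [ACST], and for regression in a different, two-server model [ACC]. I know of no earlier tradeoff between rounds and accuracy for arbitrary locally private linear regression protocols.

### 1.3 New results

**Theorem 1 (one round).** We have $\mathcal R_1(\mathcal G_k)\ge c\min\{1,\lambda\}$. If $N\le e^d$, then $\mathcal R_1(\mathcal S_k)\le C\min\{1,\lambda\}$.

If $N\ge k^2Ld^2$, the lower bound also holds under the restrictions $|\theta|_1\le1$ and $|\Sigma w|_\infty\ge\frac12|w|_\infty$ for all $w$.

Since $k^2L\le d^2$, this proves the conjecture of [Z+] under their assumptions, throughout their range $N\ge d^4$. It also identifies the logarithmic factor and removes that sample size requirement from the upper bound.

**Theorem 2 (upper bound for $r$ rounds).** If $N\le e^d$, then for every $r\ge1$,
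$$\mathcal R_r(\mathcal G_k)\le C\Big(\frac{kLd}{N}+\min\{1-c,\ C\lambda\}^r\Big).$$

**Theorem 3 (lower bounds for $r$ rounds).** For every $r\ge1$:

(a) $\displaystyle \mathcal R_r(\mathcal G_d)\ge c\max\Big\{\min\{1,d^2/N\},\ \min\{c,\ c^rd^3/N\}^r\Big\}$.

(b) If $r<k$, then $\displaystyle \mathcal R_r(\mathcal G_k)\ge c\min\{c/r,\ cd^2/(r^3N)\}^r$.

Comparing Theorems 2 and 3(a) gives the following.

**Corollary.** For fixed $r$ and $N\le e^d$, with constants depending on $r$,
$$\mathcal R_r(\mathcal G_d)\asymp\min\{1,\ d^2/N+(d^3/N)^r\}.$$
Let $N\asymp d^\gamma$ with $\gamma$ fixed and $d\to\infty$. The number of rounds necessary and sufficient for the optimal squared error $O(d^2/N)$ is exactly $\lceil(\gamma-2)/(\gamma-3)\rceil$ if $\gamma>3$. It is $\Theta(\log d)$ if $2<\gamma<3$.

All results concern pure privacy. For $r\ge2$ and $k\ll d$, we do not determine the exact dependence on $k$.

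### 1.4 The idea

Rosenbaum and Tsybakov [RT] study regression with a noisy design matrix. They subtract the expected contribution of the noise from the Gram matrix. They then minimize the $\ell_1$ norm subject to the normal equations, with a tolerance $\mu|\theta|_1+\tau$ that scales with the unknown vector. An $\ell_2$ version appears in [BRT].

We use a privacy mechanism for which this compensation works, and we recenter the selector at the current estimate. The matrix uncertainty $\mu\asymp\sqrt\lambda$ then multiplies only the current error, so each round gains a factor of order $\mu$. Our lower bounds hide $\theta$ in the design covariance, which shows that every protocol faces this uncertainty.

## 2. Upper bounds

Let $|v|_{(k)}$ be the Euclidean norm of the $k$ entries of $v$ that are largest in magnitude. We use standard sub-Gaussian and Bernstein inequalities and net arguments [V, Chapters 2 and 4]. The $k$-sparse unit vectors have a $1/4$-net, built support by support, of size $e^{CkL}$.

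### 2.1 Two randomizers

Let $g\sim\mathcal N(0,1)$ and let $t_0$ be the median of $|g|$. Put $\psi_1(t)=\operatorname{sign}t$ and $\psi_2(t)=\operatorname{sign}(|t|-t_0)$. For $v\in\mathbb R^{d+1}$ let $\bar v=v\,1\{|v|\le B\}/B$, where $B=C\sqrt d$.

Randomizer $j\in\{1,2\}$ outputs a vector $Z$ whose density with respect to $\mathcal N(0,I)$ is
$$1+\tfrac\varepsilon3|\bar v|^j\,\psi_j(\langle Z,v/|v|\rangle),$$
interpreted as 1 when $v=0$. The first is a variant of the mechanism in [DJW]. Both are private, since $(1+\varepsilon/3)/(1-\varepsilon/3)\le e^\varepsilon$. Both outputs are $C$-sub-Gaussian, since the density is at most $4/3$. With $\kappa_j=\mathbb E[g^j\psi_j(g)]/3>0$, they satisfy, respectively,
$$\mathbb E[Z\mid v]=\kappa_1\varepsilon\bar v,\qquad \mathbb E[ZZ^\top\mid v]=I+\kappa_2\varepsilon\,\bar v\bar v^\top.$$
For our inputs, a large enough $B$ makes the truncation bias at most $Ce^{-d}\le C/N$. This is absorbed in the bounds below.

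**Matrix round.** Let $n_1=\lfloor n/2\rfloor$ users apply randomizer 2 to $z$. Form the compensated Gram matrix
$$\frac{B^2}{\kappa_2\varepsilon}\Big(\frac1{n_1}\sum_iZ_iZ_i^\top-I\Big).$$
Let $\hat\Sigma$ be its $xx$ block and $\hat g_1$ its $xy$ block. Suppose $\lambda\le1$, so that $kL\le n$. Bernstein's inequality and the net give, with probability at least $0.95$,
$$|\hat g_1-\Sigma\theta|_{(k)}\le\mu,\qquad |(\hat\Sigma-\Sigma)h|_{(k)}\le\mu|h|\ \text{ for all $k$-sparse }h,\tag{1}$$
where $\mu=C\sqrt\lambda$. This holds throughout $\mathcal S_k$.

**Residual round.** Let the law lie in $\mathcal G_k$, and let $\theta_{t-1}$ be a public vector with $|\theta_{t-1}|\le1$. Put $e=y-\langle\theta_{t-1},x\rangle$, and let $[e]$ be $e$ clipped to $[-1,1]$. Let $n_t$ fresh users apply randomizer 1 to $v=(x[e],1\{|e|\le1\})$. Gaussian integration by parts gives
$$\mathbb Ev=\big(p\,\Sigma(\theta-\theta_{t-1}),\ p\big),\qquad p=\mathbb P(|e|\le1)\ge p_0(K)>0.$$
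Estimate $\mathbb Ev$ by $B/(\kappa_1\varepsilon)$ times the average message. Divide the first $d$ coordinates by the maximum of $p_0$ and the last coordinate, and call the result $\hat g_t$. Since $|\Sigma(\theta-\theta_{t-1})|\le2K$, the sub-Gaussian bound and the net give
$$|\hat g_t-\Sigma(\theta-\theta_{t-1})|_{(k)}\le\tau_t:=C\sqrt{kLd/(n_t\varepsilon^2)}.\tag{2}$$
The failure probability is at most $e^{-C'kL}\le(ed)^{-C'}$, where $C'$ can be any constant.

### 2.2 Proof of Theorem 2 and the upper bound in Theorem 1

We may assume $\lambda/d\le c$, since otherwise $\hat\theta=0$ suffices. In particular $N$ is large. We may also assume $r\le C\log N\le Cd$, since beyond this the second term in Theorem 2 is at most $1/N$.

Give residual round $t$ a fresh group of $n_t=\lfloor n/(4(r-t+1)^2)\rfloor$ users. These groups use at most $n/2$ users in total, and each user speaks only once. With probability at least $0.95$, all the bounds (2) hold, with
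$$\tau_t\le C(r-t+1)\sqrt{\lambda/d}.$$
Put $\theta_0=0$.

**Case 1: $48K\mu\le1/2$.** Use one matrix round followed by $r-1$ residual rounds. Set $e_0=1$, $\tau_1=\mu$, $\nu_t=3\mu e_{t-1}+\tau_t$ and $e_t=12K\nu_t$. Solve the convex program
$$\theta_t\in\arg\min\big\{|\vartheta|_1:\ |\vartheta|\le1,\ |\hat g_t-\hat\Sigma(\vartheta-\theta_{t-1})|_{(k)}\le\nu_t\big\},\tag{3}$$
taking $\theta_t=0$ if it is infeasible. On the events (1) and (2), we show by induction that $|\theta_t|_1\le|\theta|_1$ and $|\theta_t-\theta|\le e_t$.

If $|\vartheta|_1\le|\theta|_1$, then $h=\vartheta-\theta$ satisfies $|h|_1\le2\sqrt k|h|$. Split $h$ into blocks $h_j$ of $k$ entries in decreasing order of magnitude. Then $\sum_j|h_j|\le|h|+|h|_1/\sqrt k\le3|h|$. Hence
$$\langle h,v\rangle\le3|h|\,|v|_{(k)}\ \text{ for all }v,\qquad |(\hat\Sigma-\Sigma)h|_{(k)}\le3\mu|h|.\tag{4}$$
Applying (4) to $\theta_{t-1}-\theta$ shows that $\theta$ is feasible in (3). Thus $|\theta_t|_1\le|\theta|_1$, and $h=\theta_t-\theta$ satisfies $|\hat\Sigma h|_{(k)}\le2\nu_t$. By (4),
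$$K^{-1}|h|^2\le h^\top\Sigma h\le6\nu_t|h|+9\mu|h|^2.$$
So $|h|\le12K\nu_t$, which completes the induction.

Solving the recursion gives $e_r\le(48K\mu)^r+C\sqrt{\lambda/d}$, as required. For $r=1$ we used only (1). This proves the upper bound in Theorem 1, since outside Case 1 we can output 0.

**Case 2: $48K\mu>1/2$.** Use only residual rounds, with iterative hard thresholding as in [JTK]. Let $v=\theta_{t-1}+\hat g_t/K$. Let $v'$ keep the $k^*=\min\{d,\lceil K^4k\rceil\}$ entries of $v$ largest in magnitude. Let $\theta_t$ be the projection of $v'$ onto the unit ball.

Let $S$ be the union of the kept set and the support of $\theta$, and let $j=|S|-k^*\le k$. The vector $v_S-v'$ consists of the $j$ smallest entries of $v$ in $S$. The vector $v_S-\theta$ contains at least $|S|-k$ of the entries in $S$ unchanged. So either $j=0$, or
$$|v_S-v'|^2\le\frac{j}{k^*+j-k}|v_S-\theta|^2\le K^{-4}|v_S-\theta|^2.$$
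Since $\|I-\Sigma/K\|\le1-K^{-2}$ and $|S|\le Ck$, we get
$$|\theta_t-\theta|\le(1+K^{-2})|v_S-\theta|\le(1-K^{-4})|\theta_{t-1}-\theta|+C\tau_t.$$
Thus $|\theta_r-\theta|\le(1-K^{-4})^r+C\sqrt{\lambda/d}$. Since $\lambda\ge c$ in this case, Theorem 2 follows. ∎

## 3. Tools for the lower bounds

We use three standard facts.

**(F1)** For any kernel $Q_Y$, we have $I(U;V\mid Y)\le\mathbb E\,\mathrm{KL}(\mathrm{law}(V\mid U,Y)\,\|\,Q_Y)$.

**(F2)** For any event $E$, we have $P(E)\log(1/Q(E))\le\mathrm{KL}(P\|Q)+h_2(P(E))$, where $h_2\le\log2$ is the binary entropy.

**(F3)** Any ball of radius $\sqrt m/10$ has $\mathcal N(0,I_m)$-measure at most $(e/100)^{m/2}\le e^{-1.8m}$.

Let $\Lambda_{i,\ell}(z)$ be the likelihood ratio of user $i$'s first $\ell$ messages under input $z$ versus input 0. Given the data, $T_\ell$ has density $\prod_i\Lambda_{i,\ell}(z_i)$ with respect to its law under all-zero data. Privacy gives $e^{-\varepsilon}\le\Lambda_{i,\ell}\le e^\varepsilon$. By the product form, independent data remain independent given the transcript.

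Fix $i$, $\ell$ and $T_{\ell-1}$. Let $\omega$ be the law of user $i$'s next message $s$ under input 0, and write $f(s,z)=\Lambda_{i,\ell}(z)$. If the data are i.i.d. $\mathcal N(0,\Gamma)$, the messages of round $\ell$ are conditionally independent, and this message has $\omega$-density
$$q_\Gamma=\frac{p_\Gamma}{\int p_\Gamma\,d\omega},\qquad p_\Gamma(s)=\mathbb E_{z\sim\mathcal N(0,\Gamma)}f(s,z).$$
For $\Gamma\succeq I/4$, let $\mathsf E_\Gamma$ denote integration over independent $Z\sim\mathcal N(0,\Gamma-I/4)$ and $s\sim\omega$.

The next lemma bounds the divergence on a whole ball of covariance matrices by one quadratic form of trace $O(\varepsilon^2)$.

**Lemma 1.** There is a symmetric matrix function $M=M(Z,s)$, determined by $i$ and $T_{\ell-1}$, with $\|M\|_F\le12\varepsilon$ and the following properties.

(a) For all $\Gamma,\Gamma'$, we have $\mathrm{KL}(q_\Gamma\|q_{\Gamma'})\le C\varepsilon^2$.

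(b) If $\Gamma_0\succeq I/2$ and $\|\Gamma-\Gamma_0\|_F\le1/8$, then $(\mathsf E_\Gamma\phi)^2\le2\,\mathsf E_{\Gamma_0}\phi^2$ for every bounded $\phi$.

(c) If in addition $\|\Gamma'-\Gamma_0\|_F\le1/8$, then $\mathrm{KL}(q_\Gamma\|q_{\Gamma'})\le C\,\mathsf E_{\Gamma_0}\langle\Gamma-\Gamma',M\rangle^2$.

*Proof.* All $p_\Gamma$ take values in $[e^{-\varepsilon},e^\varepsilon]$. Hence
$$\mathrm{KL}(q_\Gamma\|q_{\Gamma'})\le\chi^2(q_\Gamma\|q_{\Gamma'})\le C\int(p_\Gamma-p_{\Gamma'})^2d\omega,\tag{5}$$
which gives (a).

For (b), let $S=\Gamma_0-I/4\succeq I/4$ and $\Delta=S^{-1/2}(\Gamma-\Gamma_0)S^{-1/2}$, so that $\|\Delta\|_F\le1/2$. The likelihood ratio of the two Gaussians has second moment
$$\det(I-\Delta^2)^{-1/2}\le(1-\|\Delta\|_F^2)^{-1/2}\le2.$$
Now apply Cauchy–Schwarz.

For (c), let $\xi$ be standard Gaussian and $\bar f(s,Z)=\mathbb Ef(s,Z+\xi/2)$. Define
$$M=\nabla_Z^2\bar f=4\,\mathbb E\big[(f(s,Z+\xi/2)-1)(\xi\xi^\top-I)\big].$$
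We have $|f-1|\le2\varepsilon$, and $\operatorname{Var}(\xi^\top A\xi)=2\|A\|_F^2$ for symmetric $A$. So $\|M\|_F\le8\sqrt2\,\varepsilon\le12\varepsilon$.

Let $Z_t\sim\mathcal N(0,(1-t)\Gamma+t\Gamma'-I/4)$. Gaussian interpolation gives
$$p_{\Gamma'}(s)-p_\Gamma(s)=\frac12\int_0^1\mathbb E\langle\Gamma'-\Gamma,M(Z_t,s)\rangle\,dt.$$
Square this, apply (b) for each fixed $s$ and $t$, and substitute into (5). ∎

From now on $a=1/250$ and $0<\delta\le a$. We write $u\odot v=uv^\top+vu^\top$, and $e_y$ for the coordinate vector of $y$.

## 4. Sparse lower bounds

### 4.1 The lower bound in Theorem 1

We perturb $\Sigma$ while keeping $\mathbb Exy$ fixed. Covariance perturbations were used for missing data in [WWBS], and hidden correlated pairs for communication bounds in [DS].

Choose $j$ uniformly among the first $\lfloor d/2\rfloor$ coordinates. Among the others, fix $k'=\lfloor k/2\rfloor$ disjoint blocks of size $m=\lfloor\lceil d/2\rceil/k'\rfloor$. Then $k'm\ge d/4$ and $k'\log(2m)\ge ckL$.

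Let $v$ have one entry $\pm1/\sqrt{k'}$ in each block, with independent uniform positions and signs. The data are $\mathcal N(0,\Gamma_{j,v})$, where
$$\Gamma_{j,v}=I+a\,e_y\odot e_j+\delta\,e_j\odot v.$$
Then $\Sigma=I+\delta\,e_j\odot v$ and
$$\theta=a\Sigma^{-1}e_j=\frac{a}{1-\delta^2}(e_j-\delta v).$$
This law belongs to $\mathcal G_k$.

Let $P$ be the law of $(j,v,T_1)$. Let $Q$ be its law when the data have covariance $\Gamma_{j,0}$ instead. For fixed symmetric $M$,
$$\mathbb E\langle e_j\odot v,M\rangle^2=4\,\mathbb E(e_j^\top Mv)^2\le\frac{4\|M\|_F^2}{\lfloor d/2\rfloor k'm}.$$
Since $T_0$ is independent of $(j,v)$, Lemma 1(c) with $\Gamma_0=I$ gives
$$\mathrm{KL}(P\|Q)\le CN\delta^2/d^2.\tag{6}$$

An error of at most $a\delta/4$ places $v$ in a ball of radius $1/4$ determined by $T_1$. Call the latter event $E$. Two possible values of $v$ in such a ball differ in at most $k'/8$ blocks. The ball therefore contains at most
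$$e^{h_2(1/8)k'}(2m)^{k'/8}\le(2m)^{0.7k'}$$
of the $(2m)^{k'}$ values. It also cannot contain both $v$ and $-v$. Under $Q$, the vector $v$ is independent of $T_1$, so $Q(E)\le\min\{1/2,(2m)^{-0.3k'}\}$.

If $P(E)\ge0.9$, then (F2) and $h_2(0.9)<\frac12\log2$ give
$$\mathrm{KL}(P\|Q)\ge0.4\log(1/Q(E))\ge ckL.$$
This contradicts (6) when $\delta^2=c'\min\{1,\lambda\}$ with $c'$ small. Hence $\mathcal R_1(\mathcal G_k)\ge a^2\delta^2/16$.

Finally, $N\ge k^2Ld^2$ implies $\delta\sqrt k\le1/2$. Then $|\theta|_1\le1$, and every row of $\Sigma-I$ has $\ell_1$ norm at most $1/2$. This proves the last assertion. ∎

### 4.2 Proof of Theorem 3(b)

Let $m=\lfloor d/(r+1)\rfloor$. Take disjoint coordinate blocks $V_0,\dots,V_r$ of $\mathbb R^d$, each of dimension $m$. Let $u_t$ be independent uniform signed coordinate vectors in $V_t$. For $\delta^2\le a^2/r$, put
$$\Gamma=I+a\,e_y\odot u_0+\delta\sum_{t=1}^ru_{t-1}\odot u_t.$$
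Then $\|\Gamma-I\|_F\le2a$ and $\theta$ is $(r+1)$-sparse, so the law lies in $\mathcal G_k$. On the span of the $u_t$, the matrix $\Sigma$ is tridiagonal with determinant in $(0,1]$. By Cramer's rule, the $V_r$ component of $\theta$ is $bu_r$ for a deterministic $b$ with $|b|\ge a\delta^r$.

Let $\Gamma^{(\ell)}$ be $\Gamma$ with the terms $t\ge\ell$ removed. Define an ideal transcript by drawing the messages of round $\ell$ from the densities $q_{\Gamma^{(\ell)}}$. In this process, $T_{\ell-1}$ is independent of $u_{\ell-1},\dots,u_r$. Because of the random signs, cross terms vanish and
$$\mathbb E\langle\Gamma-\Gamma^{(\ell)},M\rangle^2\le4\delta^2\|M\|_F^2/m^2$$
for fixed $M$. By the chain rule and Lemma 1(c) with $\Gamma_0=I$, the divergence of the ideal joint law from the real one is at most $CrN\delta^2/m^2$.

Take $\delta^2=\min\{a^2/r,\ cd^2/(r^3N)\}$. By Pinsker's inequality, the two laws are within $0.1$ in total variation. In the ideal process $T_r$ is independent of $u_r$, so an error below $a\delta^r$ has probability at most $1/2$. In the real process it has probability at most $0.6$. ∎

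## 5. Proof of Theorem 3(a)

### 5.1 The term $d^2/N$

This part is the standard Fisher information argument [BCÖ]. Take $\Sigma=I$, $\zeta\sim\mathcal N(0,1)$ and $\theta\sim\mathcal N(0,\alpha^2I/d)$, where $\alpha^2=\min\{1/100,\ d^2/(20N)\}$.

The score of the transcript is $\sum_iS_i$, where
$$S_i=\mathbb E_\theta[x_i\zeta_i\mid T_r]=\frac{\mathbb E_\theta[(\Lambda_{i,r}(z)-1)x\zeta]}{\mathbb E_\theta\Lambda_{i,r}(z)}.$$
Since $x\zeta$ is isotropic, $|S_i|\le2e\varepsilon$. Conditional independence gives $\mathbb E_\theta\langle S_i,S_j\rangle=\mathbb E_\theta\langle x_i\zeta_i,x_j\zeta_j\rangle=0$ for $i\ne j$. So the Fisher information has trace at most $30N$.

The Gaussian logarithmic Sobolev inequality states that $\mathrm{KL}(P\|Q)\le\frac{\sigma^2}2\mathbb E_P|\nabla\log\frac{dP}{dQ}|^2$ for $Q=\mathcal N(0,\sigma^2I)$. Applied to the posterior, it gives $I(\theta;T_r)\le15\alpha^2N/d\le0.75d$. By (F2) and (F3),
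$$\mathbb P(|\hat\theta-\theta|\le\alpha/10)\le\frac{0.75d+\log2}{1.8d}<0.81.$$
Since $\mathbb P(|\theta|\le1)\ge0.99$, we conclude that $\mathcal R_r(\mathcal G_d)\ge\alpha^2/100$.

### 5.2 A chain of random matrices

The second term follows the pattern of pointer chasing [NW]. The difficulty is that a single round reveals a constant fraction of the information about every pointer. We use optimal transport to extract, after each round, a direction that is correlated with the next pointer but exactly independent of the transcript.

Keep $m$ and $V_0,\dots,V_r$ from §4.2, and let $V_{-1}=\mathbb Re_y$. Let $\Omega=(G_0,\dots,G_r)$, where the matrices $G_t:V_{t-1}\to V_t$ have independent standard Gaussian entries. Extend them by zero to $\mathbb R^{d+1}$ and put
$$A_0=aG_0/\sqrt m,\qquad A_t=\delta G_t/\sqrt m\quad(t\ge1),\qquad A=\sum_tA_t.$$
A sample is $z=(I+A^\top)g$, with $g$ standard Gaussian. Its covariance is
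$$\Gamma(\Omega)=I+\sum_t(A_t+A_t^\top+A_t^\top A_t).$$
The coordinate $g_y$ is independent of $x$, and $g_y=\langle(I+A)^{-1}e_y,z\rangle$. Since $A$ is nilpotent, this gives $y=\langle\theta,x\rangle+g_y$ with
$$\theta=\sum_{t=0}^r(-1)^tA_t\cdots A_0e_y.\tag{7}$$

Let $\mathcal E$ be the event that $\|G_t\|\le3\sqrt m$ for all $t$. The standard Gaussian norm bound gives $\mathbb P(\mathcal E^c)\le(r+1)e^{-m/2}$. On $\mathcal E$ we have $\|A\|\le3a$, so $I/2\preceq\Gamma(\Omega)\preceq2I$ and the law lies in $\mathcal G_d$. Until §5.6, assume
$$(r+2)e^{-m/2}\le\delta^2/m^2.\tag{8}$$

We will isolate the action of one matrix on one direction. For a unit vector $u\in V_{t-1}$, let $w=G_tu$. Let $\Omega^\perp$ be $\Omega$ with $G_t$ replaced by $G_t^\perp=G_t(I-uu^\top)$. For $t\ge1$, put
$$J=I+\frac{\delta}{\sqrt m}(G_t^\perp)^\top,\qquad \mathcal L(h)=\frac\delta{\sqrt m}(Jh)\odot u.$$
Expanding the covariance gives
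$$\Gamma(\Omega)=\Gamma(\Omega^\perp)+\mathcal L(w)+\frac{\delta^2|w|^2}muu^\top.\tag{9}$$
For $t=0$ the same holds with $a$ in place of $\delta$. On $\mathcal E$,
$$\|J\|\le2,\qquad\Gamma(\Omega^\perp)\succeq I/2,\qquad\|\Gamma(\Omega)-\Gamma(\Omega^\perp)\|_F\le13a.\tag{10}$$

### 5.3 What one round reveals

For a random vector $w\in\mathbb R^m$, define
$$D(w\mid Y)=\mathbb E\,\mathrm{KL}(\mathrm{law}(w\mid Y)\,\|\,\mathcal N(0,I_m)).$$
It satisfies $D(w\mid Y,Y')=D(w\mid Y)+I(w;Y'\mid Y)$. In particular, further conditioning cannot decrease it.

Talagrand's inequality [T] states that $W_2^2(P,\mathcal N(0,I))\le2\,\mathrm{KL}(P\|\mathcal N(0,I))$. The triangular coupling in its proof depends measurably on $P$. Applying it conditionally gives the following.

**(F4)** If $D(w\mid Y)<\infty$, one can construct from $(w,Y)$ a standard Gaussian vector $w^*$, independent of $Y$, with $\mathbb E|w-w^*|^2\le2D(w\mid Y)$.

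Below, *auxiliary randomness* means randomness that is independent of $\Omega$, the data and the protocol.

**Lemma 2.** Let $t\ge1$, let $u$ be a random unit vector in $V_{t-1}$, and let $w=G_tu$. Suppose that:

(i) $Y$ is a function of $(\Omega,T_{\ell-1})$ and auxiliary randomness, and $Y$ determines $u$, $\Omega^\perp$ and $T_{\ell-1}$.

(ii) $u$ is uniform on the sphere and independent of a variable $F$ that determines $T_{\ell-1}$, $G_t$ and a matrix $\Gamma_0$. On $\mathcal E$, we have $\Gamma_0\succeq I/2$ and $\|\Gamma_0-\Gamma(\Omega)\|_F\le13a$.

Then
$$D(w\mid Y,U_\ell)\le2D(w\mid Y)+\beta,\qquad\text{where }\beta=CN\delta^2/m^2.$$

*Proof.* Assume $D(w\mid Y)<\infty$. Take $w^*$ from (F4) and a fresh standard Gaussian $\xi$, and put $\tilde w=w-w^*+\xi$. Then $h=w-\tilde w$ is $\mathcal N(0,2I)$ and independent of $Y$. By (F1) and convexity of divergence,
$$I(w;\tilde w\mid Y)\le\tfrac12\mathbb E|w-w^*|^2\le D(w\mid Y).$$

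Write $\Gamma=\Gamma(\Omega)$ and $\Gamma^\perp=\Gamma(\Omega^\perp)$. Define the reference covariance
$$\tilde\Gamma=\Gamma^\perp+\mathcal L(\tilde w)+\delta^2uu^\top,$$
replacing it by $I$ if it is not positive definite. This is a second use of compensation: substituting $\tilde w$ into the quadratic term of (9) would bias that term, so we use its mean instead.

The matrix $\tilde\Gamma$ is a function of $(Y,\tilde w)$. So (i) and (F1) give
$$I(w;U_\ell\mid Y)\le I(w;\tilde w\mid Y)+I(w;U_\ell\mid Y,\tilde w)\le D(w\mid Y)+\sum_{\text{users}}\mathbb E\,\mathrm{KL}(q_\Gamma\|q_{\tilde\Gamma}).$$
It remains to bound each summand by $C\varepsilon^2\delta^2/m^2$.

Let $\mathcal E'=\mathcal E\cap\{|h|\le3\sqrt m\}$. Its complement has probability at most $(r+2)e^{-m/2}$. By Lemma 1(a) and (8), the complement contributes at most $C\varepsilon^2\delta^2/m^2$.

On $\mathcal E'$, both $\Gamma$ and $\tilde\Gamma$ lie within Frobenius distance $25a<1/8$ of $\Gamma^\perp$, and
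$$\Gamma-\tilde\Gamma=\mathcal L(h)+\delta^2(|w|^2/m-1)uu^\top.$$
Lemma 1(c), centered at $\Gamma^\perp$, bounds the divergence on $\mathcal E'$ by
$$C\,\mathsf E_{\Gamma^\perp}\Big[\frac{\delta^2}m\langle Jh,Mu\rangle^2+\delta^4\Big(\frac{|w|^2}m-1\Big)^2|Mu|^2\Big].$$

Let $\mathcal E^\perp\supset\mathcal E$ be the event that all matrices in $\Omega^\perp$ have norm at most $3\sqrt m$. Put $X=\mathsf E_{\Gamma^\perp}|Mu|^2$ on $\mathcal E^\perp$ and $X=0$ otherwise. The event $\mathcal E^\perp$, the matrix $J$ and the function $M$ are determined by $Y$, and $\|J\|\le2$ on $\mathcal E^\perp$.

In the first term, enlarge $\mathcal E'$ to $\mathcal E^\perp$ and average over $h$ given $Y$. In the second, use Cauchy–Schwarz. By (ii), $w$ is marginally standard Gaussian, so $\mathbb E(|w|^2/m-1)^4\le C/m^2$. We obtain
$$\mathbb E\big[1_{\mathcal E'}\mathrm{KL}(q_\Gamma\|q_{\tilde\Gamma})\big]\le\frac{C\delta^2}m(\mathbb EX^2)^{1/2}.\tag{11}$$

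On $\mathcal E$ we have $\|\Gamma^\perp-\Gamma_0\|_F\le26a<1/8$. Lemma 1(b) therefore gives $X^2\le2\,\mathsf E_{\Gamma_0}|Mu|^4$ there. Given $F$, the objects $\Gamma_0$, $M$ and $\omega$ are fixed, while $u$ is uniform. For a fixed matrix, $\mathbb E_u|Mu|^4\le3\|M\|_F^4/m^2$.

Enlarge $\mathcal E$ to the $F$-measurable event $\{\Gamma_0\succeq I/2\}$ in this bound, and use $X\le C\varepsilon^2$ off $\mathcal E$. This gives
$$\mathbb EX^2\le C\varepsilon^4\big(m^{-2}+\mathbb P(\mathcal E^c)\big)\le C\varepsilon^4/m^2.$$
Substituting into (11) finishes the proof. ∎

### 5.4 A direction that stays hidden

Put $u_{-1}=e_y$. For $j=0,\dots,r$, define recursively
$$w_j=G_ju_{j-1},\qquad F_j=(T_j,u_{j-1},\Omega_j^\perp),\qquad D_j=D(w_j\mid F_j),$$
where $\Omega_j^\perp$ is $\Omega$ with $G_j$ replaced by $G_j(I-u_{j-1}u_{j-1}^\top)$. Take $w_j^*$ from (F4) applied to $(w_j,F_j)$, and a fresh standard Gaussian $\xi_j$. Set
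$$\eta_j=w_j^*+\xi_j,\qquad u_j=\eta_j/|\eta_j|.$$
The induction below shows that each $D_j$ is finite. These variables belong to the analysis only; the protocol never sees them.

By construction, $\eta_j\sim\mathcal N(0,2I)$ is independent of $F_j$. Moreover, suppose that $Y'$ determines $w_j$ and that $\xi_j$ is independent of $(Y',w_j^*)$. Then convexity gives
$$\mathbb E\,\mathrm{KL}(\mathrm{law}(\eta_j\mid Y')\,\|\,\mathcal N(w_j,I))\le\tfrac12\mathbb E|w_j^*-w_j|^2\le D_j.\tag{12}$$

**Lemma 3.** We have $D_0+\dots+D_r\le7^r\beta$.

*Proof.* Since $w_0$ is independent of $F_0$, we have $D_0=0$. Fix $j<r$. Let $H$ be $(F_j,\eta_j)$ with $G_{j+1}$ replaced by $G_{j+1}(I-u_ju_j^\top)$. Thus $(H,w_{j+1})$ carries the same information as $(F_j,\eta_j)$. We reveal $H$, $w_j$ and $U_{j+1}$ in turn.

*Step 1: reveal $H$.* Let $\eta'\sim\mathcal N(0,2I)$ be a fresh vector in $V_j$. Define $u'$, $w'=G_{j+1}u'$ and $H'$ using $\eta'$ in place of $\eta_j$. Let $\Omega'$ be $\Omega$ with $G_{j+1}$ replaced by $G_{j+1}(I-u'u'^\top)$.

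The pairs $(F_j,\eta_j)$ and $(F_j,\eta')$ have the same law, so $D(w_{j+1}\mid H)=D(w'\mid H')$. Also, $H'$ is a function of $(\eta',\Omega',T_j,\eta_0,\dots,\eta_{j-1})$. Hence
$$D(w_{j+1}\mid H)\le D(w'\mid\eta',\Omega',T_j)+\sum_{i<j}I(w';\eta_i\mid\eta',\Omega',T_j,\eta_0,\dots,\eta_{i-1}).$$
In the $i$th summand, the conditioning determines $w_i$. By (F1) and (12), that summand is at most $D_i$.

For the first term, note that $D(w'\mid\eta',\Omega',T_0)=0$. Apply Lemma 2 for $\ell=1,\dots,j$, with $Y=(\eta',\Omega',T_{\ell-1})$, $F=(\Omega,T_{\ell-1})$ and $\Gamma_0=\Gamma(\Omega)$. We get
$$D(w_{j+1}\mid H)\le(2^j-1)\beta+\sum_{i<j}D_i.$$

*Step 2: reveal $w_j$.* Let $g,\xi$ be independent standard Gaussians. The law of $g$ given $g+\xi=\eta$ is $\mathcal N(\eta/2,I/2)$. Using (F1), the chain rule in both orders, and (12),
$$\begin{aligned}I(w_{j+1};w_j\mid H)&\le\mathbb E\,\mathrm{KL}\big(\mathrm{law}(w_j\mid F_j,\eta_j)\,\|\,\mathcal N(\eta_j/2,I/2)\big)\\&\le\mathbb E\,\mathrm{KL}\big(\mathrm{law}(w_j,\eta_j\mid F_j)\,\|\,\mathrm{law}(g,g+\xi)\big)\le2D_j.\end{aligned}$$

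*Step 3: reveal $U_{j+1}$.* Apply Lemma 2 with $t=\ell=j+1$, $u=u_j$, $Y=(H,w_j)$, $F=F_j$ and $\Gamma_0=\Gamma(\Omega_j^\perp)$. Condition (ii) holds by (10) and the independence of $\eta_j$ and $F_j$. Since $F_{j+1}$ is a function of $(Y,U_{j+1})$,
$$D_{j+1}\le2\Big((2^j-1)\beta+\sum_{i<j}D_i+2D_j\Big)+\beta\le2^{j+1}\beta+4\sum_{i\le j}D_i.$$
The claim follows by induction, because $5\cdot7^j+2^{j+1}\le7^{j+1}$. ∎

### 5.5 The hidden direction carries part of $\theta$

Assume also, for a large absolute constant $C_1$, that
$$m\ge C_1^r,\qquad\beta\le C_1^{-r}m.\tag{13}$$
Let $v_{-1}=e_y$ and $v_j=G_jv_{j-1}/\sqrt m$. Consider the event
$$\mathcal A=\{\langle u_{r-1},v_{r-1}\rangle\ge4^{-r}\}.$$

Let $P$ be the law of $(\Omega,\eta_0,\dots,\eta_{r-1})$. Let $Q$ be the law obtained by using the recursion $\eta_j=w_j+\xi_j$ instead. The chain rule, (12) and Lemma 3 give $\mathrm{KL}(P\|Q)\le7^r\beta$.

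Under $Q$, the matrix $G_j$ is independent of $(u_{j-1},v_{j-1})$. Condition on this pair, and suppose that $\langle u_{j-1},v_{j-1}\rangle\ge4^{-j}$ and $|v_{j-1}|\le2^j$. This holds for $j=0$.

The $m$ coordinate pairs of $(\eta_j,\sqrt m\,v_j)$ are then i.i.d. centered Gaussian. Their variances are $2$ and $|v_{j-1}|^2$, and their covariance is $\langle u_{j-1},v_{j-1}\rangle$. By Bernstein's inequality, except with probability $C\exp(-c\,64^{-j}m)$,
$$|\eta_j|\le2\sqrt m,\qquad|v_j|\le2^{j+1},\qquad\langle\eta_j,\sqrt m\,v_j\rangle\ge4^{-j}m/2.$$
These imply $\langle u_j,v_j\rangle\ge4^{-j-1}$. Hence $Q(\mathcal A^c)\le Cr\exp(-c\,64^{-r}m)$. By (F2) and (13),
$$P(\mathcal A^c)\le\frac{C\,64^r(7^r\beta+1)}m\le\frac14.$$

By (7), the $V_r$ component of $\theta$ is
$$(-1)^ra\delta^rv_r=\frac{(-1)^ra\delta^r}{\sqrt m}\Big(\langle u_{r-1},v_{r-1}\rangle\,w_r+G_r(I-u_{r-1}u_{r-1}^\top)v_{r-1}\Big).$$
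Everything on the right except $w_r$ is determined by $F_r$, and so is $\hat\theta$.

Put $\alpha=(a/10)(\delta/4)^r$. On $\mathcal A$, the event $|\hat\theta-\theta|\le\alpha$ forces $w_r$ into a ball of radius $\sqrt m/10$ determined by $F_r$. By (F2), (F3) and Lemma 3, this has probability at most $(7^r\beta+1)/m\le1/4$. Therefore
$$\mathbb P(|\hat\theta-\theta|\le\alpha)\le\tfrac12<0.9\,\mathbb P(\mathcal E).$$
We have shown that (8) and (13) imply
$$\mathcal R_r(\mathcal G_d)\ge\frac{a^2}{100}\Big(\frac{\delta^2}{16}\Big)^r.\tag{14}$$

### 5.6 Choice of parameters

For $r=1$, the second term of Theorem 3(a) follows from Theorem 1. So let $r\ge2$, and put
$$\delta^2=\min\{c_0,\ c_0^rd^3/N\}$$
for a small absolute constant $c_0\le a^2$.

If $d\le c_0^{-r}$, then $\delta^{2r}\le\delta^2\le\min\{1,d^2/N\}$. If $\delta^2\le1/d$, then $\delta^{2r}\le\delta^2/d\le\min\{1,d^2/N\}$. In both cases §5.1 already gives $\mathcal R_r(\mathcal G_d)\ge c\delta^{2r}$.

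Otherwise $d>c_0^{-r}$ and $\delta^2>1/d$. Since $d\le2(r+1)m$, a small enough $c_0$ gives $m\ge C_1^r$ and
$$\beta\le Cc_0^r(r+1)^3m\le C_1^{-r}m.$$
This is (13). Condition (8) also holds, because $m$ is large, $r+2\le m$ and $\delta^2>1/(2m^2)$. Thus (14) applies, and Theorem 3(a) follows after decreasing $c$. ∎
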